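# Ancilla-free quantum Fourier transform in poly(log log N) Ising pulses, with application to ion traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a construction of the quantum Fourier transform on $N$ qubits from one-qubit gates and evolutions under an Ising Hamiltonian with programmable couplings. For error $\varepsilon$ in operator norm it takes $(\log\log(N/\varepsilon))^{O(1)}$ evolutions, each of bounded duration. It uses no ancillas, measurements or randomness, and it is accurate on every input. Earlier Ising constructions take $\Theta(N)$ evolutions, and the fastest known ancilla-free circuits take $O(\log(N/\varepsilon))$ steps with a weaker error guarantee. Our method is a parallel phase estimation that runs on qubits in unknown states, combined with a window function whose leakage is doubly exponentially small in the register length. For trapped ions with static couplings we obtain an interaction time polylogarithmic in $N$, in units of the inverse of the weakest coupling.

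## I. Introduction

Factoring [1] and phase estimation [2] both rest on the quantum Fourier transform (QFT), and it has become a standard test of quantum hardware [3,4]. Its textbook circuit treats the qubits one after another. The duration therefore grows linearly with the number $N$ of qubits, even when all commuting gates are applied at once.

Ivanov, Johanning and Wunderlich [5] adapted this circuit to systems with the Hamiltonian

$$H_{\rm I}=-\frac{\hbar}{2}\sum_{k<l}J_{kl}\,\sigma_z^{(k)}\sigma_z^{(l)}. \tag{1}$$

We call one evolution under (1), with a freely chosen matrix $J$, a *pulse*. Their parallel sequence gives the exact QFT with $N-1$ pulses and no ancillas. Later compilations for global interactions are also linear in $N$ [6–8]. Bravyi, Maslov and Nam [9] implemented all Clifford operations with a constant number of pulses and left the QFT as an open problem.

Faster circuits are known if extra qubits are supplied. With ancillas in known states, the QFT has logarithmic depth in two-qubit gates [10] and constant depth in fan-out gates [11,12], each of which is a single pulse. A linear number of such ancillas also allows a general speed-up of circuits by all-to-all Hamiltonians [13]. Recent work on the total gate count [14] concerns a different resource.

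The result closest to ours is that of Kahanamoku-Meyer, Blue, Bergamaschi, Gidney and Chuang [15]. Their ancilla-free circuit has depth $O(\log(N/\varepsilon))$, but it fails on a small fraction of inputs. They handle all inputs at the same depth using either randomization and $O(N/\log(N/\varepsilon))$ ancillas, or about $2N$ ancillas. Newer adders [16] can reduce the workspace of the randomized version, but they leave its logarithmic cost unchanged.

In this work we lower that cost exponentially. We prove that there is an absolute constant $C$ such that, for all $N\ge2$ and $0<\varepsilon\le1/4$, a fixed sequence of one-qubit gates and at most

$$C\,\bigl(\log\log(N/\varepsilon)\bigr)^{C} \tag{2}$$

pulses, acting on the $N$ data qubits alone, is within $\varepsilon$ of the QFT in operator norm. For inverse-polynomial error this is $\mathrm{poly}(\log\log N)$ pulses. For error $2^{-\mathrm{poly}(N)}$, where the bound of Ref. [15] is no better than linear, it is $\mathrm{poly}(\log N)$.

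We also describe realizations with trapped ions, for both tailored and static couplings.

## II. Quantum Fourier transform: Mathematical construction

Logarithms are to base 2. We write $\mathrm e(\theta)=\exp(2\pi i\theta)$, and $\mathrm{dist}(\theta)$ for the distance from $\theta$ to the nearest integer. The QFT on $n$ qubits is

$$F_n|x\rangle=\frac1{\sqrt M}\sum_{y=0}^{M-1}\mathrm e(xy/M)\,|y\rangle,\qquad M=2^n .$$

A pulse is a unitary $\exp(i\sum_{k<l}\phi_{kl}\sigma_z^{(k)}\sigma_z^{(l)})$ with arbitrary real $\phi_{kl}$. One-qubit gates are not counted. One pulse thus gives any phase that is quadratic in the bits. It also gives any set of CNOT gates in which no qubit is both a control and a target. Pulses on disjoint sets of qubits merge into one. A layer of two-qubit gates, or a permutation of the qubits, takes $O(1)$ pulses.

A work qubit is *clean* if it starts in a known state. It is *borrowed* if the routine must act on it as the identity, whatever its state. All our work qubits will in the end be borrowed from idle parts of the data.

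### A. Outline

We use two identities. The first is the Cooley–Tukey factorization. To apply $F_{n+n'}$, apply $F_n$ to the $n$ leading bits, with result $y$. Then apply the phase $\mathrm e(yx/2^{n+n'})$, where $x$ is the value of the other bits. Finally apply $F_{n'}$ to those bits and exchange the two parts.

The second is a two-register form of the chirp identity [17]. The state $|\tilde p\rangle=F_n^\dagger|p\rangle$ is an eigenvector of the shift $X:|x\rangle\mapsto|x+1 \bmod M\rangle$, with eigenvalue $\mathrm e(p/M)$. We call $p$ the momentum. Define

$$Q_n|x,x'\rangle=\mathrm e(xx'/M)|x,x'\rangle,\qquad P_n|\tilde p,\tilde p'\rangle=\mathrm e(pp'/M)|\tilde p,\tilde p'\rangle .$$

Summing over $p$ and $p'$ gives $\langle y,y'|P_n|x,x'\rangle=M^{-1}\mathrm e(-(x-y)(x'-y')/M)$. Hence

$$Q_nP_nQ_n=\mathrm{SWAP}\cdot(F_n\otimes F_n). \tag{3}$$

The gate $Q_n$ is one pulse, so the task is to build $P_n$.

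We may assume that $N$ exceeds a large absolute constant, since the textbook circuit covers the other cases. Let $c\ge3$ be a sufficiently large absolute constant, and let $b\ge\log^cN$ be an integer. Put

$$t=\lceil\log^2N\rceil,\quad \ell=3b,\quad B=2^b,\quad L=2^\ell,\quad w=L/2^t,\quad \eta=2^{-t-2}/B .$$

A *window with leakage* $\delta$ is a $w$-periodic map $\Omega:\mathbb Z\to U(2)$ such that, whenever $\mathrm{dist}(\theta)\ge\eta$,

$$\Bigl|\sum_{r=0}^{w-1}\Omega_{\alpha\beta}(r)\,\mathrm e(\theta r)\Bigr|\le\delta\quad(\alpha\ne\beta),\qquad \Bigl|\sum_{r=w/2}^{3w/2-1}\Omega_{\alpha\alpha}(r)\,\mathrm e(\theta r)\Bigr|\le\delta . \tag{4}$$

The *window gate* applies $\Omega(r)$ to one qubit, controlled by a register holding $r\in[0,w)$. We reserve $b$ borrowed qubits for each such gate.

A *word* is a register of at most $\ell$ qubits. A *round* is either a pulse, or a layer of window gates and Fourier transforms on disjoint words. Inverses are allowed.

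In Secs. II B–II E we prove the following reduction:

$$F_N\text{ can be implemented on }N\text{ qubits in }O(\log\log N)\text{ rounds, with error }O(N4^t\delta). \tag{5}$$

Section II F constructs two windows, and Sec. II G applies (5) once with each.

### B. Removing a few clean qubits

We use a variant of conditionally clean ancillas [18]. Suppose a circuit $\mathcal C$ implements $U$ with $q$ clean qubits and error $\kappa$. This means $\|(\mathcal C-U\otimes1)\Pi_0\|\le\kappa$, where $\Pi_0$ projects those qubits onto $|0\cdots0\rangle$. Suppose also that a product $R$ of $\sigma_x$ gates satisfies $RUR=U^{-1}$.

Let $R_0=1+(R-1)\otimes\Pi_0$. Then $\mathcal CR_0\mathcal C^\dagger=1+(\mathcal C\Pi_0)(R-1)(\mathcal C\Pi_0)^\dagger$, which is within $4\kappa$ of $1+(URU^\dagger-1)\otimes\Pi_0$. Since $URU^\dagger R=U^2$,

$$\bigl\|\mathcal CR_0\mathcal C^\dagger R_0-\bigl[U^2\otimes\Pi_0+1\otimes(1-\Pi_0)\bigr]\bigr\|\le4\kappa . \tag{6}$$

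Conjugation by bit flips replaces $|0\cdots0\rangle$ with any other basis state. The product over all $2^q$ basis states is $U^2\otimes1$, up to error $2^{q+2}\kappa$. The $q$ qubits are now borrowed, at the price of $2^{q+1}$ uses of $\mathcal C^{\pm1}$ and of $R_0$.

### C. Arithmetic on borrowed qubits

Every operation in this subsection permutes the computational basis exactly, so we may reason classically.

*Word addition.* Any integer affine function of bits outside a word can be added to the word, modulo its size, in three rounds: a Fourier transform, a pulse, and the inverse transform [19]. Many words can be treated at once, provided none of them contains a source bit.

*Boolean logic.* Call bits $g_1,\dots,g_S$ *available* if the update $\tau_i\leftarrow\tau_i\oplus g_i$ of separate target qubits takes $O(1)$ rounds and changes nothing else. The $g_i$ may depend on borrowed qubits. We use three rules, in the style of computation with dirty memory [20,21].

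(i) Parities of available bits are available. For a binary matrix $T$ and borrowed bits $\tau$, perform the pair of updates $y\leftarrow y\oplus T\tau$, $\tau\leftarrow\tau\oplus g$ twice. The net effect is $y\leftarrow y\oplus Tg$. In particular, copies are available, and so are negations.

(ii) The integer $\sum_ig_i$ can be added to a word $d$. Borrow bits $\tau_i$ and words $d_i$ of the same length as $d$. Subtract $\tau_i$ from $d_i$, flip $\tau_i$ by $g_i$, add $\tau_i$ to $d_i$, and flip $\tau_i$ back. This adds $(-1)^{\tau_i}g_i$ to $d_i$. Complementing $d_i$ before and after, controlled by $\tau_i$, removes the sign. Now subtract $\sum_id_i$ from $d$, add each $g_i$ to $d_i$, add $\sum_id_i$ to $d$, and subtract each $g_i$ from $d_i$.

(iii) The OR of the $g_i$ is available; compare Refs. [11,22]. Let $v=\sum_ig_i$ and $s=\lceil\log(S+1)\rceil$, and borrow an $s$-bit word $d$. The bits of $d\oplus(d+v)$ are available: copy $d$ onto the targets, add $v$, copy again, and subtract $v$. They all vanish exactly when $v=0$. The $2^s$ parities of an $s$-bit string sum to $2^{s-1}$ if the string is nonzero, and to $0$ otherwise. Adding this sum to an $s$-bit word flips its leading bit by the OR and leaves its other bits unchanged.

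Rule (iii) borrows $\mathrm{poly}(S)$ qubits. If the $g_i$ are physical qubits or their negations, $v$ can instead be added directly by a word addition. Applying (iii) to the resulting $s$ bits then needs only $\mathrm{poly}(\log S)$ borrowed qubits.

Now take a constant-depth circuit of NOT gates and unbounded fan-in AND, OR and XOR gates, whose inputs are ANDs of physical qubits. Let $S\le\mathrm{poly}(N)$ count its gates and inputs. Each layer calls the preceding layer $O(1)$ times. The outputs are therefore available with $(S\log N)^{O(1)}$ borrowed qubits.

*Long addition.* We next add one $n$-bit register to another modulo $2^n$, for $n\le N$, in $O(\log\log N)$ rounds with $O(n)$ borrowed qubits.

A *ladder* $\mathcal L(\gamma)$ performs $v_{i+1}\leftarrow v_{i+1}\oplus\gamma_iv_i$ for $i=0,1,\dots$ in turn. Addition reduces to four ladders [23,24]. To add $\alpha$ to $\beta$:

1. Replace $\beta_i$ by $\gamma_i=\alpha_i\oplus\beta_i$.
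2. Apply $\mathcal L(1)^{-1}$ and then $\mathcal L(\gamma)$ to $\alpha$. This gives $v_i=\alpha_i\oplus\mathrm{carry}_i$, because $\mathrm{carry}_{i+1}=\alpha_i\oplus\gamma_iv_i$.
3. Replace $\gamma_i$ by $\gamma_i'=\gamma_i\oplus v_i\oplus1$. Since $\gamma_i'v_i=\gamma_iv_i$, applying $\mathcal L(\gamma')^{-1}$ and then $\mathcal L(1)$ restores $\alpha$.
4. Flip $\gamma_i'$ by $\alpha_i\oplus1$. This leaves the sum bit.

Say that a ladder has *spacing* $s$ if it has at most $\lceil n/s\rceil$ targets and its controls are products of disjoint sets of at most $s$ physical bits. Choose $k\ge2$, and call the targets $v_h$ with $k\mid h$ hubs. The ladder equals the following sequence, with the last run truncated if necessary:

1. Apply the ladder on each run $v_{h+1},\dots,v_{h+k}$.
2. Apply the ladder on the hubs, with controls $\gamma_h\cdots\gamma_{h+k-1}$. It has spacing $ks$, and it gives every hub its final value.
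3. Undo step 1 on $v_{h+1},\dots,v_{h+k-1}$, then apply the ladder on $v_h,\dots,v_{h+k-1}$.

Step 2 is done recursively. The short ladders of steps 1 and 3 take $O(1)$ rounds, as follows. For a lower triangular matrix $T$ over $\mathbb F_2$, set

$$T(\gamma)_{ji}=T_{ji}\,\gamma_i\gamma_{i+1}\cdots\gamma_{j-1}.$$

The map $T\mapsto T(\gamma)$ is multiplicative. The ladder is $A(\gamma)$, where $A$ is the lower triangular matrix of ones. Let $E=E_0E_1$, where $E_0$ and $E_1$ are the identity plus ones at the even and the odd subdiagonal positions, respectively.

Both $A$ and $E$ are unitriangular with all subdiagonal entries equal to one. For any such $T$, the vectors $(T-1)^j(1,0,\dots,0)^{\mathsf T}$ are the columns of a unitriangular matrix that conjugates $T$ to a single Jordan block. Hence $A=gEg^{-1}$ for a unitriangular $g$.

Borrow a register $v'$. The updates

$$v'\leftarrow v'\oplus g^{-1}(\gamma)v,\qquad v\leftarrow v\oplus g(\gamma)v',\qquad v'\leftarrow v'\oplus g^{-1}(\gamma)v$$

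map $(v,v')$ to $(g(\gamma)v',g^{-1}(\gamma)v)$, as in Ref. [9]. Apply $E(\gamma)$ to the second register and repeat the three updates. The result is $(A(\gamma)v,v')$. Each update, including $E_0(\gamma)$ and $E_1(\gamma)$, flips its targets by XORs of ANDs of other physical bits. A run therefore takes $O(1)$ rounds and at most $(k\log N)^{c_0}$ borrowed qubits, for an absolute constant $c_0$.

If $s\ge(2\log N)^{2c_0}$, take $k=\lfloor s^{1/(2c_0)}\rfloor$. Each of the $O(n/s)$ runs then borrows at most $s$ qubits. For smaller $s$, take $k=2$. A short ladder is then one multiply controlled NOT on at most $s+2\le\ell$ qubits, and needs no workspace: increment the word formed by the controls with the target as leading bit, then decrement the word formed by the controls. The spacing first doubles and then grows by a fixed power, so it reaches $n$ after $O(\log\log N)$ stages.

A shifted summand is added to the upper part of the target. A summand that is too long is truncated. One that is too short is padded with borrowed bits, which are afterwards subtracted from the upper part of the target.

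*Spreading one clean qubit.* Consider one clean qubit and $2m\le N$ registers of $t$ bits in arbitrary states. We give a permutation after which all $2m$ registers are nonzero. It takes $O(\log\log N)$ rounds and involves $O(mb)$ further qubits in arbitrary states.

The basic step starts from a parent register $\alpha\ne0$ of $t'\le t$ bits. Let $s=\lceil\log(k^2t)\rceil$. Append $s$ arbitrary bits $\beta$ to the parent, and take up to $k$ children $y_1,\dots,y_k$ of $t'+s$ bits each. For $\rho\in\mathbb F_{2^s}$ define

$$\chi_\rho(\alpha,\beta)=\beta+\sum_{i=1}^{t'}\alpha_i\rho^i .$$

Two distinct strings collide for at most $t'$ values of $\rho$. Some $\chi_\rho$ is therefore injective on the set $\{y_1,\dots,y_k\}$, and we take the first such $\rho$. Let $\psi(\beta')$ be the first $t'$ bits of $y_i$ if $\chi_\rho(y_i)=\beta'$, and zero if there is no such $i$.

The updates $\beta\leftarrow\chi_\rho(\alpha,\beta)$ and then $\alpha\leftarrow\alpha\oplus\psi(\beta)$ define a permutation that sends every string $y_i$ into the set $\{\alpha=0\}$. Apply its inverse to the parent. Since $\alpha\neq0$, the parent then differs from every child. XOR it onto the children, which makes all of them nonzero.

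Both updates are computed by constant-depth circuits of size $\mathrm{poly}(k,t)$. Indeed, each $\chi_\rho$ is linear over $\mathbb F_2$, and all $O(k^2t)$ values of $\rho$ can be tested in parallel. The step thus takes $O(1)$ rounds and at most $(kt)^{c_1}$ borrowed qubits, for an absolute constant $c_1$.

Apply the step down a tree whose root is the clean qubit, set to $1$. A node at height $i$ has at most $S_i$ leaves, where

$$S_0=1,\qquad S_{i+1}=k_iS_i,\qquad k_i=\max\{2,\lfloor S_i^{1/c_1}\rfloor\}.$$

The height needed for $2m$ leaves is $O(\log\log N)$. At height $i+1$ there are $O(m/S_i)$ nodes, and each borrows at most $(2t)^{c_1}S_i\le bS_i$ qubits. The leaves have length

$$1+\sum_i\lceil\log(k_i^2t)\rceil=O\bigl(\log N+(\log\log N)^2\bigr)\le t,$$

so they fit inside the given registers.

### D. A fractional shift of an unknown state

Let $x$ be an $\ell$-bit word with momentum $\nu$. For real $a$, the phase $\mathrm e(a\nu)$ moves $x/L$ by roughly $a$. Its kernel has long tails, because the phase jumps where $\nu$ wraps around. Phase estimation normally suppresses the tails by preparing a tapered state, which we cannot do on borrowed qubits. We instead move the momentum away from the jump by a smooth unitary, in the spirit of power-complementary windows [25].

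Write $\nu=hw+r$, where $h$ consists of the $t$ leading bits. Take a $t$-bit register $y$ and a qubit $z$. Swap $h$ and $y$ controlled by $z$, apply $\Omega(r)$ to $z$, and repeat the controlled swap. This gives

$$W=\sum_\alpha\Omega_{\alpha\alpha}(r)\,|\alpha\rangle\langle\alpha|_z+\sum_{\alpha\ne\beta}\Omega_{\alpha\beta}(r)\,|\alpha\rangle\langle\beta|_z\;\mathrm{SWAP}_{h,y}.$$

Let $\hat\nu$ be the representative of $\nu$ modulo $L$ in $[w/2,L+w/2)$. Put $V(a)=\mathrm e(a\hat\nu)W$, and let $\Pi$ project onto $y\ne0$. We claim that for every real $a$ there is an operator $\widetilde V(a)$ with

$$\|V(a)\Pi-\widetilde V(a)\|\le4^{t+1}\delta,\qquad \langle x'|\widetilde V(a)|x\rangle=0\ \text{ if }\ \mathrm{dist}\Bigl(\frac{x'-x}L-a\Bigr)\ge\eta . \tag{7}$$

Any function $\mu(\nu)$ of the momentum equals $\sum_{d=0}^{L-1}\mu_dX^d$, where $\mu_d=L^{-1}\sum_\nu\mu(\nu)\,\mathrm e(-d\nu/L)$. Call $d$ *far* if $\mathrm{dist}(a-d/L)\ge\eta$.

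The two terms of $V(a)\Pi$ that are diagonal in $z$ contain $\mu=\mathrm e(a\hat\nu)\Omega_{\alpha\alpha}(\hat\nu)$. The range of $\hat\nu$ consists of $2^t$ translates of $[w/2,3w/2)$ by multiples of $w$. By (4), $|\mu_d|\le2^t\delta/L$ for far $d$.

For the remaining terms we have

$$\mathrm{SWAP}_{h,y}\,\Pi=\sum_{h\ne0}\sum_{h'}\mathbf 1_{[hw,(h+1)w)}(\nu)\;T_{(h-h')w}\otimes|h'\rangle\langle h|_y .$$

Here $T_j$ translates the momentum cyclically by $j$, so it is diagonal in $x$. Since $h\ne0$, we have $\hat\nu=\nu$ on each of these intervals. There are thus at most $2\cdot4^t$ terms, with $\mu=\mathrm e(a\nu)\Omega_{\alpha\beta}(\nu)\mathbf 1_{[hw,(h+1)w)}(\nu)$. By (4), each has $|\mu_d|\le\delta/L$ for far $d$.

Define $\widetilde V(a)$ by deleting all far $d$. The change has norm at most $(2\cdot2^t+2\cdot4^t)\delta$, which proves (7).

### E. The momentum coupling

We now build $P_n$ for $n=mb$, so that $M=B^m$. Take words $x_1,\dots,x_m$ and $u_0,\dots,u_{m-1}$ of $\ell$ bits each, with registers $y_j,z_j$ attached to $x_j$ as above. All are in arbitrary states. For now we also allow one clean qubit.

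Set $x_0=0$, and define integers $D_j$, $s_j$ and $D$ by

$$Bx_{j+1}-x_j+u_j=LD_j+s_j,\quad 0\le s_j<L,\qquad D=\sum_{j=0}^{m-1}B^jD_j . \tag{8}$$

Call a basis state *good* if $y_j\ne0$ and $w/2\le s_j<L-w/2$ for all $j$. Let $G$ project onto the good states.

The number $D$ combines overlapping phase estimates, as in Refs. [2,10], but does not require their starting points to be known. Suppose a good state is changed, with the $u_j$ fixed, according to

$$\frac{x_j'}L=\frac{x_j}L+\frac p{B^j}+\xi_j-k_j,\qquad |\xi_j|<\eta,\quad k_j\in\mathbb Z, \tag{9}$$

where $p$ is an integer. This also holds for $j=0$, with $\xi_0=0$ and $k_0=p$. The quantity $(Bx_{j+1}-x_j+u_j)/L$ changes by $(k_j-Bk_{j+1})+(B\xi_{j+1}-\xi_j)$. The second bracket is smaller in modulus than $2B\eta=w/(2L)$. Goodness therefore gives $D_j'-D_j=k_j-Bk_{j+1}$, and the sum telescopes:

$$D'-D=k_0-B^mk_m\equiv p\pmod M . \tag{10}$$

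The circuit is made of three gates.

*The $\Gamma$-gate.* Spread the clean qubit so that every $y_j$, and the $t$ leading bits of every $u_j$, are nonzero. Then $w\le u_j<L$. Subtract $w/2+Bx_{j+1}-x_j$ from each $u_j$ by word addition. The resulting state is good.

*The $V$-gate.* Apply $F_\ell$ to each $x_j$, so that the word stores its momentum. Apply $W$ and subtract $w/2$, after which the word stores $\hat\nu_j-w/2$. Add $\sum_jB^{m-j}(\hat\nu_j-w/2)$ to the first data register. Then add $w/2$ back to each word and apply $F_\ell^\dagger$. Since $L=B^3$, the terms of the sum with a given $j \bmod 3$ form a concatenation of words, so three long additions suffice.

If the first data register is in the state $|\tilde p\rangle$, this gate acts as $\bigotimes_jV(p/B^j)$. We omit a scalar phase, which cancels against $V^\dagger$ below.

*The $\mathcal A$-gate.* This gate adds $D$ to the second data register. By (8),

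$$LD=Mx_m+\sum_jB^ju_j-\sum_jB^js_j .$$

Extend the register by $\ell$ borrowed low-order bits and add the right-hand side with seven long additions. For the last sum, temporarily turn each $u_j$ into $s_j$ by word addition. The total is a multiple of $L$, so the borrowed bits are restored. On $|\tilde p'\rangle$ this gate acts as the diagonal phase $\mathrm e(p'D/M)$.

Fix $p$ and $p'$, and put $\widetilde V=\bigotimes_j\widetilde V(p/B^j)$ and $\delta'=4^{t+1}\delta$. By (7),

$$\|(V-\widetilde V)G\|\le(1+\delta')^m-1,$$

and every transition made by $\widetilde V$ has the form (9). Equation (10) gives $\mathcal A\widetilde V\mathcal A^\dagger G=\mathrm e(pp'/M)\,\widetilde VG$. Since $\mathcal A$ commutes with $G$,

$$\bigl\|\bigl(V^\dagger\mathcal AV\mathcal A^\dagger-\mathrm e(pp'/M)\bigr)G\bigr\|\le4m\delta' .$$

Here we used $(1+\delta')^m-1\le2m\delta'$ for $m\delta'\le1$; otherwise the bound is trivial. All three gates are block diagonal in $p$ and $p'$. Hence

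$$\mathcal C=\Gamma^\dagger\,V^\dagger\mathcal AV\mathcal A^\dagger\,\Gamma$$

implements $P_n$ with one clean qubit and error at most $4m\delta'$. It takes $O(\log\log N)$ rounds and $O(n)$ borrowed qubits.

*Removing the clean qubit.* Let $R$ complement all bits of the second data register. It reverses the shift, so $RP_nR=P_n^{-1}$. Section II B with $q=1$ then gives $P_n^2$ using borrowed qubits only. Adding $2$ to a register adds $1$ to its $n-1$ leading bits, so those bits have momentum $p \bmod 2^{n-1}$. The eigenvalue $\mathrm e(pp'/2^{n-1})$ of $P_n^2$ therefore shows that

$$P_n^2=P_{n-1}\otimes1,$$

where the identity acts on the two lowest bits. We treat these two bits as borrowed.

*Removing the second register.* By (3) we now have $F_{n-1}\otimes F_{n-1}$. The Cooley–Tukey factorization builds $F_{4(n-1)}$ from four transforms $F_{n-1}$. Use the same borrowed register as the partner in all four. It receives $F_{n-1}^4=1$. We thus obtain $F_{4(mb-1)}$ with $O(mb)$ borrowed qubits.

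*Removing the workspace.* Choose a constant $c_2$ so that a segment of length $4(mb-1)\le N/c_2$ can borrow its whole workspace from the other data qubits. If $N<4c_2b$, the Cooley–Tukey factorization gives $F_N$ from $O(1)$ word transforms. Otherwise, repeatedly cut off the longest such segment that fits. This gives $O(1)$ segments and a remainder of fewer than $4b$ qubits, which fits in two words. Transform the pieces in turn, with the Cooley–Tukey phases in between. This proves (5).

### F. Two windows

*The sine window.* Let $\Omega(r)=H\,\mathrm{diag}(1,\mathrm e(r/w))\,H$, where $H$ is the Hadamard gate. This window gate is a single pulse. The off-diagonal entries equal $(1-\mathrm e(r/w))/2$, and the diagonal entries are the same function shifted by $w/2$. Both sums in (4) have modulus

$$\frac{|1-\mathrm e(w\theta)|}2\,\Bigl|\frac1{1-\mathrm e(\theta)}-\frac1{1-\mathrm e(\theta+1/w)}\Bigr|\le\frac{2\pi/w}{4\eta\cdot2\eta},$$

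because $|1-\mathrm e(\theta)|\ge4\,\mathrm{dist}(\theta)$ and $\eta\ge2/w$. We may therefore take

$$\delta=\frac1{w\eta^2}=\frac{2^{3t+4}}B . \tag{11}$$

*The analytic window.* Let $\zeta=\mathrm e(1/3)$ and

$$f(u)=\frac{1-\bar\zeta u}{1-\zeta u}.$$

This function has modulus one for real $u$. It satisfies $f(0)=1$, $f(\infty)=\zeta$ and $f(1/u)=\zeta/f(u)$. For fixed one-qubit unitaries $K_1,K_2$ put

$$\Lambda(f)=K_1\,\mathrm{diag}(f^2,f^{-2})\,K_1^\dagger\;K_2\,\mathrm{diag}(f^2,f^{-2})\,K_2^\dagger .$$

Then $\Lambda(1)=1$. At $f=\zeta$ the two factors are $-\frac12-\frac{i\sqrt3}2\,\vec n_j\cdot\vec\sigma$, with unit vectors $\vec n_j$ set by $K_j$. Their product is traceless when $\vec n_1\cdot\vec n_2=1/3$. After a common conjugation we can thus arrange that $\Lambda(\zeta)=i\sigma_x$.

For $0\le r<w$ define

$$\Omega(r)=\Lambda\bigl(f(e^{\lambda(d(r)-w/4)})\bigr),\qquad d(r)=\min\{r+\tfrac12,\;w-r-\tfrac12\},\qquad \lambda=\sqrt{\eta/w}. \tag{12}$$

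Note that $\lambda\le1$ and $\lambda w=\eta/\lambda=B/2^{t+1}\ge\sqrt B$.

We first bound the leakage. An off-diagonal entry equals $g(d(r)-w/4)$, with $g(x)=\Lambda_{\alpha\beta}(f(e^{\lambda x}))$. After shifting $r$ by $w/2$, a diagonal entry has the same form, with $g(x)=\Lambda_{\alpha\alpha}(f(e^{-\lambda x}))$. In both cases $g(-\infty)=0$.

The zero and the pole of $f$ have real part $-1/2$. Hence $g$ is analytic and bounded by an absolute constant in the strip $|\mathrm{Im}\,x|\le\pi/(2\lambda)$. Throughout the strip it approaches its two limits with error $O(e^{-\lambda|\mathrm{Re}\,x|})$. Put

$$\Phi(x)=g(x-w/4)+g(3w/4-x)-g(+\infty).$$

For $0\le r<w$, the value $\Phi(r+\frac12)$ differs from the matrix entry by $O(e^{-\lambda w/4})$. Its moduli at all other integers $r$ sum to $O(\lambda^{-1}e^{-\lambda w/4})$. Replacing the sum in (4) by $\sum_{r\in\mathbb Z}\Phi(r+\frac12)\,\mathrm e(\theta r)$ therefore costs $O(we^{-\lambda w/4})$.

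The integral of $|\Phi|$ along either edge of the strip is $O(w)$. Shifting the contour gives $|\int\Phi(x)\,\mathrm e(\xi x)\,dx|=O(we^{-\pi^2|\xi|/\lambda})$. By Poisson summation, the new sum is $O(we^{-\pi^2\eta/\lambda})$ whenever $\mathrm{dist}(\theta)\ge\eta$. Thus

$$\delta=O\bigl(L\,e^{-\sqrt B/4}\bigr). \tag{13}$$

*A circuit for the analytic window.* We need this accuracy from only $\mathrm{poly}(\ell)$ gates, which rules out computing the rotation angle digit by digit. We use a product formula for the amplitude instead.

Let $U=\mathrm{diag}(f,\bar f)$ act on $z$, with $f$ evaluated as in (12). Given the two leading bits of $r$, we have $|d(r)-w/4|=v+\frac12$, where $v$ is formed by the other bits or by their complements. Since $f(1/u)=\zeta/f(u)$, it suffices to produce the phase $f(u)$ for $u=e^{-\lambda(v+1/2)}$. Each of the eight values of $z$ and the two leading bits is then handled by a controlled copy of that circuit or of its complex conjugate, with a constant phase.

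Say that a circuit *encodes* $\mu(v)$ if it preserves $v$ and returns its clean ancillas to $|0\cdots0\rangle$ with amplitude $\mu(v)$. We use three rules.

(a) A number of modulus at most one that depends on a single bit is encoded by a controlled one-qubit gate on one ancilla.

(b) A product of $j$ encoded numbers is encoded by reusing the same ancillas and adding a counter of $\lceil\log(j+1)\rceil$ qubits. After each factor, the counter is incremented unless the shared ancillas are all zero [26].

(c) If $T$ encodes $\sqrt s$, with $0\le s\le1$, then $(1-s)\alpha+s\beta$ can be encoded for any constants $|\alpha|,|\beta|\le1$. Apply $T$. With one more ancilla, encode $\beta$ if the ancillas of $T$ are all zero, and $\alpha$ otherwise. Then apply $T^\dagger$.

Every positive power of $u$ is a product over the bits of $v$, so (a) and (b) encode it. Now consider the identity

$$\frac{f(u)}2\Bigl(1-(\zeta u)^{2^{\ell+1}}\Bigr)=\frac{1-\bar\zeta u}2\;\prod_{j=0}^{\ell}\Bigl(1+(\zeta u)^{2^j}\Bigr). \tag{14}$$

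The first factor on the right has the form (c), with $s=u$, $\alpha=1/2$ and $\beta=(1-\bar\zeta)/2$. The others have this form with $s=u^{2^j}$, $\alpha=1$ and $\beta=1+\zeta^{\pm1}$. The last number has modulus one, which is the reason for choosing a cube root of unity.

By (b), the product (14) is encoded with $O(\log\ell)$ clean qubits. It differs from $f(u)/2$ by at most $e^{-\lambda L}\le e^{-\sqrt B}$. One step of amplitude amplification [27] keeps the phase of the encoded amplitude and turns its modulus $\sin\vartheta$ into $\sin3\vartheta$. Here $\vartheta=\pi/6+O(e^{-\sqrt B})$, so we obtain the phase $f(u)$, and hence $U$, with error $O(e^{-\sqrt B})$.

Finally, $\sigma_xU\sigma_x=U^{-1}$. Section II B with $q=O(\log\ell)$ gives $U^2$ using borrowed qubits only, and two uses of $U^2$ give (12). The whole circuit consists of $\mathrm{poly}(\ell)$ operations on $O(\log\ell)$ qubits each. Each decomposes exactly into $\mathrm{poly}(\ell)$ two-qubit gates [20]. The window gate thus takes $\mathrm{poly}(\ell)$ two-qubit gates and has error $\mathrm{poly}(\ell)\,e^{-\sqrt B}$.

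### G. The complete sequence

*The inner sequence.* Apply (5) with the analytic window and

$$b=\lceil\log^cN+2\log\log(1/\varepsilon)\rceil+6 .$$

Use the exact textbook circuit for the word transforms. Each round then takes $\mathrm{poly}(b)$ pulses. There are $O(N)$ window gates, and $N4^t\le B$. By (13), the total error is $O(B^4e^{-\sqrt B/4})$, which for large $N$ is at most $e^{-\sqrt B/8}\le\varepsilon$. This gives $F_N$ without ancillas in

$$\bigl(\log N+\log\log(1/\varepsilon)\bigr)^{O(1)} \tag{15}$$

pulses.

*The outer sequence.* Apply (5) again, now with the sine window and

$$b=\lceil\log^cN+\log(1/\varepsilon)\rceil .$$

By (11), the error is $O(N2^{5t}/B)$, which for large $N$ is at most $\varepsilon/2$. The sequence contains at most $N^2$ word transforms. Implement each of them by the inner sequence for its own length, with error $\varepsilon/(2N^2)$.

The inner sequence acts only on its own word, so all transforms in a round run in parallel. Since $\log\ell=O(\log\log(N/\varepsilon))$, the bound (15) gives $(\log\log(N/\varepsilon))^{O(1)}$ pulses per round. There are $O(\log\log N)$ rounds, and the total error is at most $\varepsilon$. This proves (2).

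## III. Physical realization with ion traps

We count interaction time only and treat one-qubit rotations as instantaneous. Evolution under (1) for a time $\tau$ gives $\phi_{kl}=J_{kl}\tau/2$.

### A. Tailored couplings

Programmable pairwise phases can be produced by driving several motional modes of an ion chain [28]. This requires more control than the single-mode scheme of Ref. [5], whose couplings have the product form $J_{kl}\propto g_kg_l$.

Suppose every matrix with $|J_{kl}|\le J$ can be selected. Changing $\phi_{kl}$ by $\pi/2$ alters a pulse only by one-qubit gates, so we may take $|\phi_{kl}|\le\pi/4$. Each pulse of the outer sequence then lasts at most $\pi/(2J)$.

### B. Static couplings

In a trap with a static magnetic-field gradient, the matrix $J$ is fixed [3,5]. Suppose $|J_{kl}|\ge J_{\min}>0$ for all pairs. We use the inner sequence, with three changes.

1. Long additions use the circuit of Remaud and Vandaele [24]. It maps $|\alpha,\beta,z\rangle$ to $|\alpha,\alpha+\beta\bmod2^n,z\oplus\mathrm{carry}\rangle$ exactly, in depth $O(\log^2n)$ and without ancillas. Taking $z$ to be the leading bit of the target, and adding one CNOT, gives modular addition.
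2. The spreading tree is binary. It has $O(\log N)$ levels, each node involves $\mathrm{poly}(t)$ qubits, and the leaves have length $O(\log N\log t)\le t$.
3. The fan-out $R_0$ of Sec. II E uses the standard ancilla-free CNOT circuit of depth $O(\log N)$; see Ref. [24].

The word additions on $u_j$ are done for even and odd $j$ in turn. The sequence then consists of two-qubit gates, of total depth bounded as in (15), and $O(1)$ bilinear phases $\mathrm e(xy/2^n)$. In a bilinear phase, the nontrivial controlled-phase angles at any qubit form a geometric series with sum below $2\pi$. Every pulse can therefore be chosen with $\sum_l|\phi_{kl}|\le\pi/2$ for all $k$.

Such a pulse takes time at most $2\pi/J_{\min}$. The pair $(k,l)$ must interact for a time $2|\phi_{kl}/J_{kl}|$, so each ion is needed for at most $\pi/J_{\min}$ in total. Start any waiting pair as soon as both of its ions are idle. Until a pair has finished, at least one of its two ions is busy, which gives the bound.

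The active pairs are disjoint at all times, and the other couplings are removed by refocusing [29]. On each interval with a fixed set of active pairs, assign a different row of a Hadamard matrix to each active pair and to each idle ion. Divide the interval into equal slices and flip the spins according to the entries of their rows. Orthogonality cancels all unwanted couplings exactly and leaves the active ones at full strength. The sign of $\phi_{kl}$ is set by flipping one ion of the pair for the whole interval.

## IV. Discussion and conclusions

With tailored couplings of strength at most $J$, the total interaction time is

$$T_{\rm tailored}=\frac1J\,\bigl(\log\log(N/\varepsilon)\bigr)^{O(1)} .$$

The parallel sequence of Ref. [5] takes $\Theta(N/J)$, and the circuits of Ref. [15] take $O(\log(N/\varepsilon)/J)$. With static couplings, Sec. III B gives

$$T_{\rm static}=\frac1{J_{\min}}\,\bigl(\log N+\log\log(1/\varepsilon)\bigr)^{O(1)} .$$

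For comparison, the consecutive sequence of Ref. [5] takes $\Theta(N/J_{\min})$ when all couplings are equal. Both of our bounds use exactly $N$ ions and hold in operator norm, so they cover inputs entangled with other registers. In a real trap the available coupling strengths depend on $N$, and refocusing requires polynomially many spin flips, whose duration we have not counted.

The improvement is asymptotic. We have not optimized the exponents or the constants, and we claim no advantage at present register sizes. Our transform is also approximate, whereas that of Ref. [5] is exact, although an error of $2^{-\mathrm{poly}(N)}$ costs only polylogarithmic time. We leave open whether the exact QFT can be done in polylogarithmically many pulses without ancillas, and whether (2) can be lowered to a constant.

## References

[1] P. W. Shor, SIAM J. Comput. **26**, 1484 (1997).

[2] A. Yu. Kitaev, arXiv:quant-ph/9511026.

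[3] Ch. Piltz, Th. Sriarunothai, S. Ivanov, S. Wölk, and Ch. Wunderlich, arXiv:1509.01478.

[4] P. Coote, M. J. Biercuk, and Y. Baum, arXiv:2608.05435.

[5] S. S. Ivanov, M. Johanning, and C. Wunderlich, arXiv:1503.08806.

[6] D. Maslov and Y. Nam, arXiv:1707.06356.

[7] P. Baßler *et al.*, arXiv:2206.06387.

[8] P. Richerme, arXiv:2502.13302; M. Orozco-Ruiz and F. Mintert, arXiv:2602.11326.

[9] S. Bravyi, D. Maslov, and Y. Nam, arXiv:2207.08691.

[10] R. Cleve and J. Watrous, Proc. 41st FOCS, p. 526 (2000).

[11] P. Høyer and R. Špalek, Theory Comput. **1**, 81 (2005).

[12] L. Gretta and M. R. Joshi, arXiv:2608.06703.

[13] C. Yin, arXiv:2509.25345.

[14] C. Kayal, R. Mittal, M. Paraashar, and N. Saurabh, arXiv:2611.06341; A. A. Mele, J. Eisert, and L. Bittel, arXiv:2612.35432.

[15] G. D. Kahanamoku-Meyer, J. Blue, T. Bergamaschi, C. Gidney, and I. L. Chuang, arXiv:2505.00701.

[16] J. Luo and L. Li, arXiv:2612.03014.

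[17] L. Bluestein, IEEE Trans. Audio Electroacoust. **18**, 451 (1970).

[18] J. Nie, W. Zi, and X. Sun, arXiv:2402.05053; T. Khattar and C. Gidney, arXiv:2407.17966.

[19] T. G. Draper, arXiv:quant-ph/0008033.

[20] A. Barenco *et al.*, Phys. Rev. A **52**, 3457 (1995).

[21] H. Buhrman, R. Cleve, M. Koucký, B. Loff, and F. Speelman, Proc. 46th STOC, p. 857 (2014); C. Gidney, arXiv:1706.07884.

[22] Y. Takahashi and S. Tani, arXiv:1112.6063.

[23] Y. Takahashi, S. Tani, and N. Kunihiro, Quantum Inf. Comput. **10**, 872 (2010).

[24] M. Remaud and V. Vandaele, arXiv:2501.16802.

[25] J. Princen and A. Bradley, IEEE Trans. Acoust. Speech Signal Process. **34**, 1153 (1986).

[26] G. H. Low and N. Wiebe, arXiv:1805.00675.

[27] G. Brassard, P. Høyer, M. Mosca, and A. Tapp, arXiv:quant-ph/0005055.

[28] N. Grzesiak *et al.*, Nat. Commun. **11**, 2963 (2020).

[29] D. W. Leung, I. L. Chuang, F. Yamaguchi, and Y. Yamamoto, Phys. Rev. A **61**, 042310 (2000).
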